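\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\k{\Bbbk}
\def\ot{\otimes}
\def\eps{\epsilon}
\def\B{\mathfrak{B}}
\def\u{\mathfrak{u}}
\def\mT{\mathcal{T}}
\def\mR{\mathcal{R}}
\def\mO{\mathcal{O}}
\def\mE{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\J{\mathcal{J}}
\def\Ss{\mathcal{S}}
\def\qb{\mathfrak{q}}
\def\qt{\widetilde{\mathfrak{q}}}
\def\It{\widetilde{I}}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Mat{\operatorname{Mat}}

\begin{document}

\title[Liftings by substitution]{Liftings of Nichols algebras of diagonal type by substitution}
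\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the relations of every lifting of a finite-dimensional Nichols algebra of diagonal type, with a principal realization over a cosemisimple Hopf algebra, come from those of a generic lifting by substituting matrices for the generators. We write the matrices down for every connected Cartan type, apart from roots of unity of order at most $4$ in rank at least $3$.

For the degenerate liftings of type $G_2$, this replaces a computer-generated presentation of more than twenty pages by eight short relations, proved by hand. We also obtain a presentation of all finite-dimensional pointed Hopf algebras over abelian groups of order prime to $6$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the presentation of liftings by generators and relations. Our data are:
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
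\item A braided vector space $V$ of diagonal type, with basis $x_1,\dots,x_\theta$ and matrix $\qb=(q_{ij})$, such that $\dim\B(V)<\infty$.
\item A principal realization $(g_i,\chi_i)_i$ of $V$ over a cosemisimple Hopf algebra $H$.
\end{itemize}
A lifting of $V$ is a Hopf algebra $L$ with $\gr L\simeq\B(V)\#H$. The relations of $\B(V)$ are the powers $x_\alpha^{N_\alpha}$ of the Cartan root vectors and a set $\Gc_0$ of generalized quantum Serre relations. We call a lifting \emph{generic} when only the powers are deformed. They then take the form $a_\alpha^{N_\alpha}=u_\alpha(\mu)$, for certain elements $u_\alpha(\mu)$ of a group algebra.

Andruskiewitsch and Schneider \cite{AS} described the liftings over abelian groups of order prime to $210$; each connected component is then generic. Bagio, Garc\'ia and M\'arquez \cite{BGM} recently found a geometric way to compute the $u_\alpha(\mu)$ in that setting. In general, Angiono and Garc\'ia Iglesias \cite{AG1} proved that the recursive algorithm of \cite{AAGMV,AAG} reaches every lifting, and pointed out that making its output explicit is a hard computational problem. Non-generic liftings of Cartan type have been computed in types $A$ \cite{AAG}, $B_2$ \cite{AG2} and $G_2$ \cite{GJ}; see also \cite{D}. In type $G_2$ they occur only for
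\begin{equation}\label{eqn:qd}
\qb_d=\begin{pmatrix}q&q^3\\ q&q^3\end{pmatrix},\qquad q\text{ of order }7.
\end{equation}
The relations found for $\qb_d$ by Garc\'ia Iglesias and Jury Giraldi \cite{GJ} fill over twenty pages and took days of machine time.

We show that non-generic liftings obey the generic formulas after a change of variables. Let $M$ be a $d$-dimensional module over $T(V)\#H$, on which $x_i$ acts by a matrix $Y_i$ and $g_i$ by a diagonal matrix $K_i$. We replace the generator $a_i$ by the $d^2\times d^2$ matrix
\begin{equation}\label{eqn:X}
X_i=(K_i^{-1}\ot1)\,a_i+(K_i^{-1}\ot Y_i)\,g_i-Y_i^{t}K_i^{-1}\ot 1,
\end{equation}
and write $X_\alpha$ for the root vector $x_\alpha$ evaluated at the $X_i$. We need $M$ to be \emph{admissible}, which essentially means that $M^*\ot M$ is a $\B(V)$-module; see Definition \ref{def:admissible}.

\begin{maintheorem}
Let $V$ and $H$ be as above.
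\begin{enumerate}[leftmargin=*]
\item For every admissible $M$ and every $\mu$ as in \eqref{eqn:R}, the quotient $\u(M,\mu)$ of $T(V)\#H$ by the matrix relations
\[
r(X)=0\quad(r\in\Gc_0),\qquad X_\alpha^{N_\alpha}=u_\alpha(\mu)\,1
\]
is a lifting of $V$. Every lifting of $V$ is of this form.
\item Let $V$ be of connected Cartan type, with parameter of order $N$. Assume that $\theta\le2$, or that the type is $A,D,E$ and $N\geq3$, or that the type is $B,C,F$ and $N\ge5$. Then it suffices to take the modules $M_\lambda$ of \S\ref{sec:modules}, which are tensor products of explicit modules of dimension $3$, $5$ or $7$.
\item If $\qb=\qb_d$, then the liftings of $V$ are the quotients of $T(V)\#H$ by the eight relations \eqref{eqn:G2-serre} and \eqref{eqn:G2-powers}.
\item The finite-dimensional pointed Hopf algebras whose group is abelian of order prime to $6$ are those presented by \eqref{eqn:prime-to-6}.
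\end{enumerate}
\end{maintheorem}
\begin{proof}
Part (1) is Theorem \ref{thm:subst} together with Proposition \ref{pro:exist}. Parts (2), (3) and (4) are Theorems \ref{thm:cartan}, \ref{thm:G2} and \ref{thm:six}.
\end{proof}

When both Serre relations of $G_2$ are deformed, the matrices disappear from the answer: each power $a_\alpha^7$ is replaced by a product of seven shifted copies of $a_\alpha$. As far as we know, (2) gives the first presentation of the non-generic liftings of types $D$, $E$ with $N=3$, and of types $B,C,F$ in rank $\geq3$ with $N=5,6$. Part (4) adds the primes $5$ and $7$ to the presentation in \cite{AS}.

The proofs of (2), (3) and (4) use neither a computer nor \cite{AG1}. For the remaining braidings the result is less explicit. There we give the modules $M$ by generators and relations but not by matrices, and we rely on \cite{AG1} to see that no lifting is missed.

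Several ingredients come from earlier work. Conjugating a Hopf ideal by a functional is the method of Masuoka \cite{M} and Grunenfelder--Mastnak \cite{GM}. The substitution \eqref{eqn:X} is a matrix form of the structure maps of a bi-Galois object and its inverse \cite{S,Bi}. Modules similar to those of \S\ref{sec:modules} appear, for another purpose, in \cite{EW}.

Section \ref{sec:prelim} collects what we need about liftings. The substitution is studied in Section \ref{sec:subst}. Section \ref{sec:cartan} deals with Cartan type, and Section \ref{sec:G2} with $G_2$.

\section{Preliminaries}\label{sec:prelim}

The field $\k$ is algebraically closed of characteristic zero. We write $\Ss$ for the antipode, $*$ for convolution, and $\underline\Delta(t)=t^{(1)}\ot t^{(2)}$ and $\underline\Ss$ for the braided structure maps. A functional on a coalgebra is convolution invertible if its restriction to the coradical is so.

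The algebra $T(V)$ is $\mathbb Z^\theta$-graded, with $x_i$ in degree $\alpha_i$; ``homogeneous'' refers to this grading. Extend $\alpha_i\mapsto g_i,\chi_i$ multiplicatively to $\alpha\mapsto g_\alpha,\chi_\alpha$, and put
\[
\qb(\alpha,\beta)=\chi_\beta(g_\alpha),\qquad \qt(\alpha,\beta)=\qb(\alpha,\beta)\qb(\beta,\alpha).
\]
In these symbols a homogeneous element stands for its degree. If $\chi_\alpha=\eps$, then $\qb(\beta,\alpha)=1$ for all $\beta$, and $g_\alpha$ is central in $H$ by the Yetter--Drinfeld condition. Let $\Gamma=\langle g_1,\dots,g_\theta\rangle$ and $x_{i_1\dots i_k}=[x_{i_1},x_{i_2\dots i_k}]_c$.

\subsection{Lifting ideals}
Let $\B(V)=T(V)/\J$ and $\mT=T(V)\#H$, so that $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. We write $a_i$ instead of $x_i$ in the relations of a lifting. An element $y$ of $\mT$, or of a quotient, has \emph{weight} $\chi$ if $hy=\chi(h_{(1)})yh_{(2)}$ for all $h\in H$. A homogeneous $r\in T(V)$ has weight $\chi_r$.

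We filter $\mT$ by total degree. A \emph{lifting ideal} is a biideal $I\subset\mT$ with $\gr I=\J\#H$. The degree filtration of $\mT/I$ is then its coradical filtration, and $\mT/I$ is a lifting. Every lifting arises in this way, through a lifting map \cite[\S2]{AAGMV}. If one lifting ideal contains another, they are equal.

\begin{lem}\label{lem:basic}
Let $I$ be a lifting ideal.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Let $\Gc$ be a set of homogeneous generators of $\J$, and let $\tilde r\in I$ have leading term $r$, for each $r\in\Gc$. Then $I\cap\mT_{\le n}$ lies in the ideal generated by the $\tilde r$ of degree $\le n$.
\item Let $r\in T(V)$ be homogeneous and satisfy
\begin{equation}\label{eqn:star}
(g_r,\chi_r)\neq(g_k,\chi_k)\quad\text{for all }k.
\end{equation}
Let $y\in\mT/I$ have weight $\chi_r$, with $\Delta(y)=y\ot1+g_r\ot y$. Then $y\in\k(1-g_r)$, and $y=0$ unless $\chi_r=\eps$.
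\end{enumerate}
\end{lem}
\begin{proof}
(a) Subtract leading terms and use induction on $n$.

(b) Put $g=g_r$ and $\chi=\chi_r$. As $y$ lies in $H\oplus V\#H$, we have $y=c(1-g)+\sum_{g_k=g}c_ka_k$. The weight condition and \eqref{eqn:star} force $c_k=0$. Suppose that $y\neq0$; we may assume $y=1-g$.

If $g$ has finite order $n$, then $(1-y)^n-1=0$ is, up to a scalar, the only linear relation among $y,\dots,y^n$, and all its coefficients are nonzero. So these powers have the same weight, and $\chi=\chi^2$.

If $g$ has infinite order, let $D\subset H$ be a simple subcoalgebra. Then $Dg\ne D$, since otherwise the finite-dimensional space $\Ss(D)D$ would contain all powers of $g$. Likewise $gD\neq D$. For $h\in D$ we get $h-\chi(h_{(1)})h_{(2)}\in D\cap(Dg+gD)=0$. In both cases $\chi=\eps$.
\end{proof}

\subsection{Generic liftings}\label{sec:generic}
Let $\widetilde\B(V)=T(V)/\widetilde\J$ be the distinguished pre-Nichols algebra and $\mO$ the set of positive Cartan roots. For $\alpha\in\mO$ let $N_\alpha$ be the order of $\qb(\alpha,\alpha)$ and $z_\alpha=x_\alpha^{N_\alpha}\in T(V)$. We use the following facts from \cite{A2}.
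\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item $\qt(z_\alpha,\alpha_i)=1$, and $x_iz_\alpha=\qb(\alpha_i,z_\alpha)z_\alpha x_i$ in $\widetilde\B(V)$, for all $i$.
\item The subalgebra $Z\subset\widetilde\B(V)$ generated by the $z_\alpha$ is a $q$-polynomial algebra on them and a braided Hopf subalgebra.
\item $\widetilde\B(V)$ is a free $Z$-module on the PBW monomials that form a basis of $\B(V)$.
\end{itemize}
Fix a finite homogeneous set $\Gc_0\subset\widetilde\J$ such that $\Gc=\Gc_0\cup\{z_\alpha\}_{\alpha\in\mO}$ generates $\J$. Let
\begin{equation}\label{eqn:R}
\mR=\{\mu\in\k^{\mO}:\mu_\alpha=0\text{ unless }\chi_\alpha^{N_\alpha}=\eps\}.
\end{equation}
We regard $\mu\in\mR$ as the character of $Z\#H$ with $z_\alpha\mapsto\mu_\alpha$ and $h\mapsto\eps(h)$. If $\Pi\colon Z\#H\to H$ is the projection, then $\omega_\mu=\mu*\Pi*\mu^{-1}$ is a Hopf algebra retraction onto $H$. Set
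\begin{equation}\label{eqn:u}
u_\alpha(\mu)=\omega_\mu(z_\alpha)=\mu(z_\alpha^{(1)})\,\mu^{-1}(z_\alpha^{(2)})\,g_{z_\alpha^{(2)}}\in\k\Gamma .
\end{equation}
Equivalently,
\begin{equation}\label{eqn:u2}
\omega_\mu(z_\alpha^{(1)})\,\mu(z_\alpha^{(2)})\,g_{z_\alpha^{(2)}}=\mu_\alpha .
\end{equation}
Up to a change of parameters, these are the elements computed in \cite{AS,BGM,GJ}. By \eqref{eqn:u}, $u_\alpha(\mu)$ is central in $\mT$, and it vanishes unless $\chi_\alpha^{N_\alpha}=\eps$. Moreover $u_\alpha(\mu)-\mu_\alpha(1-g_\alpha^{N_\alpha})$ depends only on the $\mu_\beta$ with $\deg z_\beta<\deg z_\alpha$.

We put $\It=\widetilde\J\#H$, and $\hat r=r$ for $r\in\Gc_0$. In \S\ref{sec:six} only, we use instead the following \emph{linked variant}. There $H$ is the group algebra of an abelian group of order prime to $6$, $V$ is of Cartan type, and $\Gc_0$ is the set of Serre relations. For $r=x_{kl}$, with $k<l$ in different components, we take $\hat r=x_{kl}-\ell_{kl}(1-g_kg_l)$, where $\ell_{kl}=0$ unless $\chi_k\chi_l=\eps$. Then $\It$ is the Hopf ideal generated by the $\hat r$. By \cite[Theorems 2.6, 3.3]{AS}, $\mT/\It$ still contains $Z\#H$ as a Hopf subalgebra, with the same PBW basis and the same commutation rule for $x_i$ and $z_\alpha$. Everything up to Theorem \ref{thm:exhaust} applies to both choices of $\It$.

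\begin{lem}\label{lem:generic}
$I_\mu=\It+\langle z_\alpha-u_\alpha(\mu):\alpha\in\mO\rangle$ is a lifting ideal. The elements $z_\alpha-u_\alpha(\mu)$ generate $I_\mu/\It$ both as a left and as a right ideal.
\end{lem}
\begin{proof}
These elements have a weight and commute with each $x_i$ up to a scalar, so they are normal in $\mT/\It$. They generate the Hopf ideal $\ker\omega_\mu$ of $Z\#H$. Hence $I_\mu$ is a Hopf ideal, and $\mT/I_\mu$ is a free $H$-module on the PBW basis of $\B(V)$. So the inclusion $\J\#H\subseteq\gr I_\mu$ is an equality.
\end{proof}

\section{Liftings by substitution}\label{sec:subst}

\subsection{The substitution}
Note that $I_0=\J\#H$, except in the linked variant.

\begin{definition}\label{def:admissible}
Let $M$ be a $\mT$-module with a basis $m_1,\dots,m_d$ such that $H$ acts on each $m_k$ by a character in the group $\langle\chi_1,\dots,\chi_\theta\rangle$, and on $m_1$ by $\eps$. We call $M$ \emph{admissible} if $I_0$ annihilates $M^*\ot M$.
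\end{definition}

Given a module with such a basis, let $\pi$ be its matrix representation and $\pi^*(t)=\pi(\Ss t)^t$ that of $M^*$. The formula
\[
\Xi(t)=\big(\pi^*(t_{(1)})\ot\pi(t_{(3)})\big)\,t_{(2)}
\]
defines an algebra map $\Xi\colon\mT\to\Mat_{d^2}(\mT)$, and $\Xi(x_i)$ is the matrix $X_i$ of \eqref{eqn:X}. Applying $\eps$ to the entries of $\Xi(t)$ gives the action of $t$ on $M^*\ot M$. If $r\in T(V)$ is homogeneous, primitive, and acts on $M$ by a scalar $\lambda$, then $\pi^*(r)=-\lambda\pi^*(g_r)$, so
\begin{equation}\label{eqn:primitive}
\Xi(r)=(\pi^*(g_r)\ot1)\,\big(r-\lambda(1-g_r)\big).
\end{equation}

Let $\varphi(t)$ be the $(1,1)$ entry of $\pi(t)$. Then $\varphi(hth')=\eps(h)\varphi(t)\eps(h')$ for $h,h'\in H$, and $\varphi$ is convolution invertible. The $(1,1)$ entry of $\Xi$ is the map $e=\varphi\Ss*\id*\varphi$. It is an $H$-bimodule map that fixes $H$ and preserves leading terms.

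\begin{definition}
For $M$ admissible and $\mu\in\mR$, let $I(M,\mu)$ be the ideal generated by the entries of $\Xi(\hat r)$, $r\in\Gc_0$, and of $X_\alpha^{N_\alpha}-u_\alpha(\mu)1$, $\alpha\in\mO$. Let $\u(M,\mu)=\mT/I(M,\mu)$.
\end{definition}

\begin{theorem}\label{thm:subst}
$I(M,\mu)$ is a lifting ideal. It is generated by the entries
\begin{equation}\label{eqn:entries}
\tilde r=e(\hat r)\quad(r\in\Gc_0),\qquad \tilde z_\alpha=e(z_\alpha)-u_\alpha(\mu)\quad(\alpha\in\mO).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi=\varphi^{-1}*\id*\varphi$. This is a coalgebra automorphism of $\mT$ that fixes $H$ and preserves leading terms. We shall prove that $\Phi(I_\mu)$ is a lifting ideal and equals $I(M,\mu)$.

\emph{Step 1. The matrix-valued maps $F=\pi^**\varphi$ and $F'=\varphi^{-1}*\pi$ vanish on $I_0$.}
The entries of $F$ and of $\varphi\Ss*\pi$ are matrix coefficients of $M^*\ot M$, so they factor through $\mT/I_0$. In particular so does $\eta=\varphi\Ss*\varphi$. It restricts to $\eps$ on the coradical $H$, hence is invertible in $(\mT/I_0)^*$. Thus $F'=\eta^{-1}*(\varphi\Ss*\pi)$ also factors through $\mT/I_0$.

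\emph{Step 2. $\Phi(I_\mu)$ is a lifting ideal.}
Put
\begin{align*}
\sigma(s,t)&=\varphi^{-1}(s_{(1)})\varphi^{-1}(t_{(1)})\varphi(s_{(2)}t_{(2)}),\\
s\cdot_\sigma t&=\sigma(s_{(1)},t_{(1)})\,s_{(2)}t_{(2)}\,\sigma^{-1}(s_{(3)},t_{(3)}).
\end{align*}
As $\sigma^{-1}(s,t)=\varphi^{-1}(s_{(1)}t_{(1)})\varphi(s_{(2)})\varphi(t_{(2)})$, we have $\Phi(s\cdot_\sigma t)=\Phi(s)\Phi(t)$.

Now $\sigma(s,t)$ is the $(1,1)$ entry of $F'(s)F'(t)$. By Step 1, $\sigma$ factors through $\mT/I_0\ot\mT/I_0$. It equals $\eps\ot\eps$ when either argument lies in $H$. The same two properties follow for $\sigma^{-1}$. Since $\It\subseteq I_0$ is a biideal, the product $\cdot_\sigma$ descends to $\mT/\It$.

The subcoalgebra $Z\#H$ of $\mT/\It$ maps into $H$ in $\mT/I_0$. Therefore $y\cdot_\sigma t=yt$ and $t\cdot_\sigma y=ty$ for all $y\in Z\#H$ and $t\in\mT/\It$. By Lemma \ref{lem:generic}, $I_\mu$ is then a two-sided ideal for $\cdot_\sigma$. So $\Phi(I_\mu)$ is a biideal of $\mT$, and $\gr\Phi(I_\mu)=\gr I_\mu=\J\#H$.

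\emph{Step 3. $I(M,\mu)=\Phi(I_\mu)$.}
From the definitions,
\[
\Xi(t)=\big(F(t_{(1)})\ot F'(t_{(3)})\big)\,\Phi(t_{(2)}).
\]
By Step 1, the entries of $\Xi(t)$ lie in $\Phi(\It)$ when $t\in\It$, in particular when $t=\hat r$. Next, the image of $\Delta^{(2)}(z_\alpha)$ in $\mT/I_0\ot\mT/\It\ot\mT/I_0$ is $g_\alpha^{N_\alpha}\ot z_\alpha\ot1$. Hence, modulo $\Phi(I_\mu)$,
\[
X_\alpha^{N_\alpha}\equiv\big(\pi^*(g_\alpha^{N_\alpha})\ot1\big)\Phi(z_\alpha)\equiv\big(\pi^*(g_\alpha^{N_\alpha})\ot1\big)u_\alpha(\mu).
\]
If $u_\alpha(\mu)\neq0$, then $\chi_\alpha^{N_\alpha}=\eps$. In that case $\chi_i(g_\alpha^{N_\alpha})=\qt(z_\alpha,\alpha_i)=1$ for all $i$, so $\pi^*(g_\alpha^{N_\alpha})=1$. This proves $I(M,\mu)\subseteq\Phi(I_\mu)$. The leading terms of the elements \eqref{eqn:entries} form $\Gc$, so these elements generate $\Phi(I_\mu)$ by Lemma \ref{lem:basic}(a).
\end{proof}

\subsection{Recognizing a lifting}
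The next result says that $M$ only has to be adapted to the relations in $\Gc_0$.

\begin{theorem}\label{thm:exhaust}
Let $I$ be a lifting ideal and $M$ an admissible module. Assume that for each $r\in\Gc_0$, either $e(\hat r)\in I$, or else $\chi_r\ne\eps$ and \eqref{eqn:star} holds. Then $I=I(M,\mu)$ for some $\mu\in\mR$.
\end{theorem}
\begin{proof}
We show by induction on $n$ that there is $\mu$ such that $I$ contains all the elements \eqref{eqn:entries} of degree $<n$. Suppose that $\mu$ has this property, and put $I'=I(M,\mu)$. By Lemma \ref{lem:basic}(a), $I'\cap\mT_{<n}\subseteq I$. For $r\in\Gc$ of degree $n$, the element $\Delta(\tilde r)-\tilde r\ot1-g_r\ot\tilde r$ belongs to
\[
(I'\ot\mT+\mT\ot I')\cap(\mT_{<n}\ot\mT_{<n})\subseteq I\ot\mT+\mT\ot I .
\]
So the image of $\tilde r$ in $\mT/I$ is skew-primitive, and it has weight $\chi_r$.

If $r\in\Gc_0$, then $\tilde r\in I$ by the hypothesis and Lemma \ref{lem:basic}(b). If $r=z_\alpha$, then \eqref{eqn:star} holds because $\qb(r,r)=1\neq q_{kk}$. Hence $\tilde z_\alpha\equiv c_\alpha(1-g_\alpha^{N_\alpha})$ modulo $I$, with $c_\alpha=0$ unless $\chi_\alpha^{N_\alpha}=\eps$. Replace $\mu_\alpha$ by $\mu_\alpha+c_\alpha$ for every $z_\alpha$ of degree $n$. This puts these $\tilde z_\alpha$ in $I$ and leaves the elements of lower degree unchanged.

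For large $n$ we obtain an inclusion $I(M,\mu)\subseteq I$ of lifting ideals, hence an equality.
\end{proof}

\subsection{Existence of admissible modules}
Define skew derivations $\partial_i$ of $T(V)$ by letting $\sum_i\partial_i(t)\ot x_i$ be the component of $\underline\Delta(t)$ in $T(V)\ot V$. They preserve $\J$, and their products of length $n$ span the operators $(\id\ot\xi)\underline\Delta$, $\xi\in\B^n(V)^*$. Let $n$ be the top degree of $\B(V)$. Choose a homogeneous $w\in T^n(V)$ and a product $\partial$ of length $n$ with $\partial(w)=1$. For $\nu\in\k^{\Gc}$ with $\nu_r=0$ unless $\chi_r=\eps$, set
\[
\mE(\nu)=T(V)/\langle\partial(rw)-\nu_r:r\in\Gc\rangle .
\]
This is an $H$-module algebra, hence a $\mT$-module; we take $m_1=1$.

\begin{pro}\label{pro:exist}
If $\mE(\nu)\neq0$, then it is admissible. Every lifting is isomorphic to $\u(\mE(\nu),0)$ for some such $\nu$.
\end{pro}
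\begin{proof}
By the Leibniz rule, $\partial(rw)\equiv r$ modulo $\J V$. So these elements generate $\J$, and $\mE=\mE(\nu)$ has dimension at most $\dim\B(V)$. They are killed by every $\partial_i$, since $n$ is the top degree. Hence the ideal defining $\mE$ is stable under the $\partial_i$, and $\underline\Delta$ induces a coaction $\mE\to\mE\ot\B(V)$. The map
\[
\mE\ot\mE\to\mE\ot\B(V),\qquad y\ot t\mapsto yt^{(1)}\ot t^{(2)},
\]
sends $y\,\underline\Ss(t^{(1)})\ot t^{(2)}$ to $y\ot t$ for all $t\in T(V)$. It is thus surjective, and bijective by dimension. For homogeneous $t\in\J$ it follows that
\begin{equation}\label{eqn:galois}
\Ss(t_{(1)})\ot t_{(2)}=g_t^{-1}\underline\Ss(t^{(1)})\ot t^{(2)}=0\quad\text{in }(\mE\#H)^{\ot2}.
\end{equation}
So $\J$ annihilates $\mE^*\ot\mE$.

Let $L$ be a lifting. By \cite[Theorem 1.1 and \S1.1]{AG1}, we can write $L=\mT/I$ and find a quotient $H$-module algebra $\mE'$ of $T(V)$ such that $\mE'\#H$ is an $(L,\B(V)\#H)$-bicleft object, with both coactions induced by $\Delta$. Each $\partial(rw)$ is coinvariant for the right coaction, so its image is a scalar $\nu_r$, which is zero unless $\chi_r=\eps$. As $\dim\mE'=\dim\B(V)$, we get $\mE'=\mE(\nu)$. Apply the left coaction to the second factor in \eqref{eqn:galois}. This shows that the entries of $\Xi(t)$ lie in $I$ for all $t\in\J$. Hence $I(\mE(\nu),0)\subseteq I$, and equality follows.
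\end{proof}

\section{Liftings of Cartan type}\label{sec:cartan}

In this section $V$ is of finite Cartan type, so all roots are Cartan. For $i\neq j$ we denote the Cartan integer by $1-m_{ij}$; thus $q_{ij}q_{ji}=q_{ii}^{1-m_{ij}}$. The Serre element $r=S_{ij}=(\ad_cx_i)^{m_{ij}}x_j$ is primitive in $T(V)$, and
\begin{equation}\label{eqn:serre}
\qb(r,r)=q_{ii}^{m_{ij}}q_{jj},\qquad \qt(r,\alpha_i)=q_{ii}^{m_{ij}+1}.
\end{equation}
On a connected component, $q_{ii}=q^{d_i}$ with $d_i\in\{1,2,3\}$ and $d_i=1$ for short roots. The \emph{parameter} is $q$, and $N$ is its order. We call an edge $\{i,j\}$ of the Dynkin diagram \emph{critical} if $q_{ii}$ and $q_{jj}$ both have order
\[
p=m_{ij}m_{ji}-1\in\{3,5,7\}.
\]

\subsection{The relations that can be deformed}

\begin{lem}\label{lem:relations}
Let $V$ be as in part {\rm(2)} of the Main Theorem. Then $\Gc_0$ can be chosen so that every $r\in\Gc_0$ satisfies \eqref{eqn:star}, and $\chi_r=\eps$ only if $r=S_{ij}$ for a critical edge $\{i,j\}$.
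\end{lem}
\begin{proof}
Suppose first that the type is not $G_2$. Under our hypotheses, $\J$ is generated by the $z_\alpha$ and the $S_{ij}$ with $q_{ii}^{m_{ij}}\neq1$; see \cite[Theorem 3.1]{A1} and \cite[\S4]{AA}. Let $\Gc_0$ consist of these $S_{ij}$. Fix $r=S_{ij}\in\Gc_0$ and put $m=m_{ij}$. Then $\qb(r,r)=q^Q$ with $Q=md_i+d_j$. Here $Q\in\{2,3\}$ in types $A,D,E$, while $2\le Q\le6$ in types $B,C,F$, and $Q=5$ in type $B_2$.

If $\chi_r=\eps$, then $N\mid Q$. This leaves $N=Q=3$ in types $A,D,E$, and $N=Q\in\{5,6\}$ in types $B,C,F$. In each case $\{i,j\}$ is a critical edge.

Suppose that $(g_r,\chi_r)=(g_k,\chi_k)$. By \eqref{eqn:serre}, $q_{kk}=q_{ii}^mq_{jj}$ and $q_{ik}q_{ki}=q_{ii}^{m+1}$. For $k=j$ this gives $q_{ii}^m=1$, and for $k=i$ it gives $q_{jj}=1$; both are false. So $\theta\ge3$ and $Q\equiv d_k\pmod N$. The only solutions are $(m,d_i,d_j,d_k)=(1,1,1,2)$, and $(2,2,2,1)$ with $N=5$. They give $q_{ik}q_{ki}=q^2$ and $q_{ik}q_{ki}=q$, respectively. But $\alpha_i$ and $\alpha_k$ have different lengths, so $q_{ik}q_{ki}\in\{1,q^{-2}\}$. This contradicts $N\geq5$.

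Now let the type be $G_2$, with $d_1=1$. If $N=7$, we can take $\Gc_0=\{S_{12},S_{21}\}$ by \cite[Theorem 5.1]{AS}. The edge is critical, and \eqref{eqn:star} holds because $\qb(r,r)=q^7=1$.

Let $N\neq7$ and $x_\beta=[x_{112},x_{12}]_c$. The commutators of consecutive root vectors,
\begin{equation}\label{eqn:five}
[x_1,x_{1112}]_c,\quad[x_{1112},x_{112}]_c,\quad[x_{112},x_\beta]_c,\quad[x_\beta,x_{12}]_c,\quad[x_{12},x_2]_c,
\end{equation}
lie in $\widetilde\J$ by convexity of the PBW basis. They imply the other straightening rules, which are listed in \cite[Lemma 4.1]{GJ}. Indeed, applying $\ad_cx_1$ once, twice and three times to $[x_{12},x_2]_c$ gives the rules for $x_{112}x_2$, $x_{1112}x_2$ and $x_{1112}x_{12}$, since these products appear with the nonzero coefficients $1$, $1$ and $q_{12}q(1+q)$. The Leibniz rule then gives those for $x_1x_\beta$, $x_{1112}x_\beta$ and $x_\beta x_2$. So \eqref{eqn:five} and the $z_\alpha$ generate $\J$.

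Let $\Gc_0$ be the list \eqref{eqn:five}, without its first element if $N=4$ and without its last if $N=6$. The omitted element lies in $\langle x_1^4\rangle$, resp.\ $\langle x_2^2\rangle$. Each $r$ in \eqref{eqn:five} has $\qb(r,r)=q^7\neq1$. Hence $\chi_r\ne\eps$, and \eqref{eqn:star} can fail only for $(N,k)=(6,1)$ or $(4,2)$. The exponents of $q$ in the pairs $(\qt(r,\alpha_1),\qt(r,\alpha_2))$ are, in order,
\[
(5,-6),\quad(4,-3),\quad(1,3),\quad(-1,6),\quad(-4,9).
\]
Only the last agrees modulo $6$ with the pair $(2,-3)$ of $x_1$. Only the first agrees modulo $4$ with the pair $(-3,6)$ of $x_2$. These are the omitted elements.
\end{proof}

\subsection{The modules}\label{sec:modules}
Here $V$ need not be connected. Let $\Lambda$ be the set of families of scalars $\lambda=(\lambda_{ij})_{i\neq j}$ such that $\lambda_{ij}=0$ unless $\{i,j\}$ is a critical edge and $\chi_i^{m_{ij}}\chi_j=\eps$. Fix $\lambda\in\Lambda$. An edge $E=\{i,j\}$ is \emph{active} if $(\lambda_{ij},\lambda_{ji})\neq(0,0)$.

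\begin{lem}\label{lem:apart}
Two distinct active edges are disjoint, and no edge joins them.
\end{lem}
\begin{proof}
We may assume that they lie in the same component; then $p=3$ for both. They carry Serre elements $r,r'$ with $\chi_r=\chi_{r'}=\eps$, so $\qt(r,r')=1$. Modulo $3$, the degree of $S_{ij}$ is $\alpha_j-\alpha_i$. If the edges shared a vertex $k$, we would get $\qt(r,r')=q_{kk}^{\pm4}\neq1$. If they were disjoint and joined by an edge $\{k,l\}$, necessarily unique, we would get $\qt(r,r')=(q_{kl}q_{lk})^{\pm1}\neq1$.
\end{proof}

Label an active edge $E=\{i,j\}$ so that $\lambda_{ij}\ne0$. Put
\[
m=m_{ij},\qquad\zeta=q_{ii},\qquad\kappa_{ij}=\prod_{s=1}^{m_{ij}}(1-q_{ii}^{-s})\neq0,
\]
and define $\kappa_{ji}$ likewise. As $\chi_j=\chi_i^{-m}$, we have $q_{ji}=\zeta$ and $q_{ij}=q_{jj}=\zeta^{-m}$. Let $M_E$ have basis $v_0,\dots,v_{p-1}$, with $H$ acting on $v_k$ by $\chi_i^k$. Thus both $g_i$ and $g_j$ act by $K=\operatorname{diag}(\zeta^k)$. The $x_l$ with $l\notin E$ act by zero, and $x_i,x_j$ act as follows.
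\begin{enumerate}[leftmargin=*,label=(\Alph*)]
\item If $\lambda_{ji}=0$, put $v_k=0$ for $k\notin\{0,\dots,p-1\}$, and
\[
x_iv_k=v_{k+1},\qquad x_jv_k=\frac{\lambda_{ij}}{\kappa_{ij}}\prod_{s=0}^{m-1}(1-\zeta^{k-s})\,v_{k-m}.
\]
\item If $\lambda_{ji}\neq0$, then $\chi_i^p=\eps$, and we read indices modulo $p$. Choose scalars with $\kappa_{ij}c_i^{m_{ij}}c_j=\lambda_{ij}$ and $\kappa_{ji}c_j^{m_{ji}}c_i=\lambda_{ji}$, and put
\[
x_iv_k=c_iv_{k+1},\qquad x_jv_k=c_jv_{k-m}.
\]
\end{enumerate}
Let $M_\lambda$ be the tensor product, in any order, of the $M_E$ over the active edges, with $m_1=v_0\ot\dots\ot v_0$. In particular $M_0=\k$.

In case (B) the substitution attached to $M_E$ takes a simple form. For $k\in E$, the matrices $R_k=1\ot Y_k$ and $L_k=Y_k^t\ot1$ all commute, and $X_k=(a_k+g_kR_k-L_k)(K^{-1}\ot1)$. Since $K^{-1}Y_k^t=q_{kk}Y_k^tK^{-1}$, we get
\begin{equation}\label{eqn:shift}
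X_{k_1}\cdots X_{k_n}=\prod_{s=1}^{n}\big(a_{k_s}+g_{k_s}R_{k_s}-q_{k_sk_s}^{\,s-1}L_{k_s}\big)\cdot(K^{-n}\ot1),
\end{equation}
where the factors are ordered from left to right.

\begin{pro}\label{pro:modules}
Each $S_{ij}$ acts on $M_\lambda$ by the scalar $\lambda_{ij}$, and $\J$ annihilates $M_\lambda^*\ot M_\lambda$.
\end{pro}
\begin{proof}
Let $V_E$ be the span of $x_i,x_j$, for an active edge $E=\{i,j\}$. By \cite[Theorems 2.6, 5.1]{AS}, $\B(V_E)$ is presented by $S_{ij}$, $S_{ji}$ and the powers $z_\alpha=x_\alpha^p$. Moreover, the $z_\alpha$ commute with $x_i$ up to a scalar modulo $S_{ij}$ and $S_{ji}$. We first treat $V_E$ and $M_E$. Once we know that the Serre elements act on $M_E$ by scalars, \eqref{eqn:primitive} shows that they kill $M_E^*\ot M_E$.

\emph{Case} (A). Let $Dv_k=(1-\zeta^k)v_{k-1}$, so that $Y_j=\lambda_{ij}\kappa_{ij}^{-1}D^m$. From $DY_i-\zeta Y_iD=1-\zeta$ we obtain
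\[
Y_iD^s-\zeta^{-s}D^sY_i=(1-\zeta^{-s})D^{s-1}.
\]
Hence $S_{ij}$ acts by $\lambda_{ij}$. Grade $M_E$ by $\deg v_k=k$, so that $x_i$ and $x_j$ have degrees $1$ and $-m$. Then $S_{ji}$ has degree $-p$ and acts by zero.

The primitive element $x_i^p$ kills $M_E$, hence $M_E^*\ot M_E$. Any other positive root $\alpha=a\alpha_i+b\alpha_j$ has $b\ge1$ and $a\le(m-1)b$, so $z_\alpha$ has degree at most $-p$. The lowest degree in $M_E^*\ot M_E$ is $1-p$. Therefore $z_\alpha$ kills $M_E^*\ot v_0$, which sits in degrees $\le0$. This subspace generates $M_E^*\ot M_E$ under $x_i$, because $x_i(f\ot v_k)=x_if\ot v_k+g_if\ot v_{k+1}$. So $z_\alpha$ acts by zero.

\emph{Case} (B). As $Y_i$ and $Y_j$ commute, $S_{ij}$ acts by
\[
\prod_{s=0}^{m-1}(1-\zeta^{s}q_{ij})\,Y_i^mY_j=\kappa_{ij}c_i^mc_j=\lambda_{ij},
\]
and likewise $S_{ji}$ acts by $\lambda_{ji}$. The matrices $R_i,R_j,L_i,L_j$ are simultaneously diagonalizable. Their joint eigenvalues are $c_i\xi$, $c_j\xi^{-m}$, $c_i\eta$, $c_j\eta^{-m}$, with $\xi^p=\eta^p=1$. Apply $\eps$ to \eqref{eqn:shift}, with $n=p$. On a joint eigenspace, the factor for which $\zeta^{s-1}\eta=\xi$ vanishes, whichever letter $k_s$ is. Thus all words of length $p$ kill $M_E^*\ot M_E$, and so do the $z_\alpha$.

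\emph{The tensor product.} By Lemma \ref{lem:apart},
\begin{equation}\label{eqn:far}
\chi_k(g_l)=\chi_l(g_k^{-1})\quad\text{for }k,l\text{ in different active edges}.
\end{equation}
So if $\lambda_{ij}\neq0$, then $g_{S_{ij}}$ acts trivially on the other factors of $M_\lambda$. As the Serre elements are primitive, the first claim follows.

By Lemma \ref{lem:apart} again, $\B(V)$ projects onto the braided tensor product of the $\B(V_E)$. Hence $\J$ lies in the ideal generated by the $x_l$ outside the active edges, the $x_{kl}$ with $k,l$ in different active edges, and the relations of the $\B(V_E)$. Elements of the first two kinds are primitive and kill every factor, so they kill $M_\lambda^*\ot M_\lambda$.

As a module over $T(V_E)\#\k\Gamma$, the space $M_\lambda^*\ot M_\lambda$ is a direct sum of modules $\k_{\chi'}\ot M_E^*\ot\k_\chi\ot M_E\ot\k_{\chi''}$. Here $\chi$ is a product of characters $\chi_k^{\pm1}$, with $k$ in the other active edges. By \eqref{eqn:far} there is $g\in\Gamma$ with $\chi(g_l)=\chi_l(g)$ for both $l\in E$. The action of $g$ is then an isomorphism of $T(V_E)$-modules $M_E\to\k_\chi\ot M_E$. The outer characters only rescale the generators. So the relations of $\B(V_E)$ kill each summand.
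\end{proof}

\begin{theorem}\label{thm:cartan}
Let $V$ be as in part {\rm(2)} of the Main Theorem. For all $\lambda\in\Lambda$ and $\mu\in\mR$, the algebra $\u(M_\lambda,\mu)$ is a lifting of $V$ in which $S_{ij}=\lambda_{ij}(1-g_i^{m_{ij}}g_j)$. Every lifting of $V$ is isomorphic to one of these.
\end{theorem}
\begin{proof}
$M_\lambda$ is admissible by Proposition \ref{pro:modules}, so the first assertion follows from Theorem \ref{thm:subst} and \eqref{eqn:primitive}.

Conversely, let $I$ be a lifting ideal and take $\Gc_0$ as in Lemma \ref{lem:relations}. If $r\in\Gc_0$ and $\chi_r=\eps$, then $r=S_{ij}$ for a critical edge. By Lemma \ref{lem:basic}(b), $r-\lambda_{ij}(1-g_r)\in I$ for some $\lambda_{ij}\in\k$. Setting the other entries equal to zero defines $\lambda\in\Lambda$. For $M=M_\lambda$, \eqref{eqn:primitive} gives $e(r)=r-\lambda_{ij}(1-g_r)\in I$. Now Theorem \ref{thm:exhaust} applies.
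\end{proof}

\subsection{Groups of order prime to 6}\label{sec:six}
We write $i\sim j$ when $i$ and $j$ lie in the same component.

\begin{theorem}\label{thm:six}
Let $G$ be a finite abelian group of order prime to $6$. Let $V$ be a Yetter--Drinfeld module over $\k G$ of finite Cartan type, let $\lambda\in\Lambda$ and $\mu\in\mR$, and let $(\ell_{kl})$ be as in \S\ref{sec:generic}. Let $X_i$ be the matrices attached to $M_\lambda$. Then the quotient of $T(V)\#\k G$ by
\begin{equation}\label{eqn:prime-to-6}
\begin{aligned}
(\ad_ca_i)^{m_{ij}}a_j&=\lambda_{ij}(1-g_i^{m_{ij}}g_j),&& i\neq j,\ i\sim j,\\
[a_k,a_l]_c&=\ell_{kl}(1-g_kg_l),&& k<l,\ k\not\sim l,\\
X_\alpha^{N_\alpha}&=u_\alpha(\mu)\,1,&&\alpha\in\mO,
\end{aligned}
\end{equation}
is a lifting of $V$. Every finite-dimensional pointed Hopf algebra with group $G$ is isomorphic to one of these.
\end{theorem}
\begin{proof}
We use the linked variant of \S\ref{sec:generic}. By Proposition \ref{pro:modules}, $M_\lambda$ is admissible provided that $g_kg_l$ acts trivially on it whenever $\ell_{kl}\neq0$.

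Let $\ell_{kl}\ne0$ and $\lambda_{ij}\neq0$, and put $r=S_{ij}$, $m=m_{ij}$. Then $\qt(r,\alpha_k+\alpha_l)=1$. One of $k,l$ lies outside the component of $i$, so $\qt(r,\alpha_k)=\qt(r,\alpha_l)=1$. On the other hand, $\qt(r,\alpha_s)\neq1$ for every vertex $s$ in or adjacent to $\{i,j\}$. Indeed, $p\in\{5,7\}$ and $m+1<p$, and this scalar equals
\[
q_{ii}^{m+1},\qquad q_{ii}^{-m(m+1)},\qquad (q_{is}q_{si})^m,\qquad q_{js}q_{sj}
\]
for $s=i$, $s=j$, another neighbour $s$ of $i$, and another neighbour $s$ of $j$, respectively. Hence $k$ and $l$ are neither in nor adjacent to $\{i,j\}$, and $\chi_i(g_kg_l)=(\chi_k\chi_l)(g_i)^{-1}=1$. So $M_\lambda$ is admissible. By \eqref{eqn:primitive} and Theorem \ref{thm:subst}, the relations \eqref{eqn:prime-to-6} present the lifting $\u(M_\lambda,\mu)$.

Conversely, a finite-dimensional pointed Hopf algebra with group $G$ is a lifting $\mT/I$ of some $V$ by \cite[Theorem 2]{A1}. This $V$ is of finite Cartan type, since every other diagram in the classification \cite{H} has a label of order divisible by $2$ or $3$. By \cite[Theorem 5.1]{AS} we can take the Serre relations as $\Gc_0$. We check \eqref{eqn:star} for them. Suppose that $(g_r,\chi_r)=(g_s,\chi_s)$.

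If $r=S_{ij}$ with $i\sim j$, then $s\not\sim i$ by the proof of Lemma \ref{lem:relations}. So $q_{ss}^2=\qt(r,\alpha_s)=1$, which is impossible. If $r=x_{kl}$ with $k\not\sim l$, then $\qt(\alpha_s,\alpha_k)=q_{kk}^2\neq1$ and $\qt(\alpha_s,\alpha_l)=q_{ll}^2\neq1$. So $k\sim s\sim l$, which is again impossible.

Lemma \ref{lem:basic}(b) now provides $\ell$ and $\lambda$ such that the first two lines of \eqref{eqn:prime-to-6} hold modulo $I$, and $\lambda\in\Lambda$ by Lemma \ref{lem:relations}. Theorem \ref{thm:exhaust} provides $\mu$.
\end{proof}

\section{Cartan type $G_2$}\label{sec:G2}

Let $V$ be of Cartan type $G_2$, with $q_{11}=q$ and $q_{22}=q^3$. We index the positive roots by $1,2,12,112,1112$ and $\beta=3\alpha_1+2\alpha_2$.

\subsection{The generic case}
If $\Lambda\neq\{0\}$, then $N=7$, and $\chi_1^4\chi_2=\eps$ or $\chi_1\chi_2^2=\eps$. Either equation forces $\qb=\qb_d$. So for $\qb\neq\qb_d$ we have $X_i=a_i$, and Theorem \ref{thm:cartan} returns the generic liftings studied in \cite[\S4.1]{GJ}. We have not assumed that the Serre relations suffice when $N=4,6$; minimal presentations for these orders are in \cite[\S4]{ACS}.

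\subsection{The degenerate case}
Let $\qb=\qb_d$ and $\lambda\in\Lambda$, and write $\lambda_1=\lambda_{12}$, $\lambda_2=\lambda_{21}$. We define elements $p_\alpha\in\mT$ that take the place of the powers $a_\alpha^7$.

Suppose that $\lambda_1\lambda_2\neq0$. Choose $c_1,c_2\in\k$ with
\[
c_1^4c_2\prod_{s=1}^4(1-q^{-s})=\lambda_1,\qquad c_1c_2^2(1-q^{-3})(1-q^{-6})=\lambda_2 .
\]
For $w\in\k$ define the shifted root vectors
\begin{align*}
a_1(w)&=a_1+c_1(g_1-w),\qquad a_2(w)=a_2+c_2(g_2-w^3),\\
a_{12}(w)&=a_1(w)\,a_2(qw)-q^3a_2(w)\,a_1(qw),\\
a_{112}(w)&=a_1(w)\,a_{12}(qw)-q^4a_{12}(w)\,a_1(q^2w),\\
a_{1112}(w)&=a_1(w)\,a_{112}(qw)-q^5a_{112}(w)\,a_1(q^3w),\\
a_\beta(w)&=a_{112}(w)\,a_{12}(q^3w)-q^5a_{12}(w)\,a_{112}(q^2w).
\end{align*}
For a root $\alpha$ of height $h$, put
\begin{equation}\label{eqn:norm}
p_\alpha=a_\alpha(1)\,a_\alpha(q^{h})\,a_\alpha(q^{2h})\cdots a_\alpha(q^{6h}).
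\end{equation}

If exactly one of $\lambda_1,\lambda_2$ is nonzero, let $p_\alpha$ be the $(1,1)$ entry of $X_\alpha^7$, for the $7$-dimensional module (A) of \S\ref{sec:modules}. If $\lambda=0$, let $p_\alpha=a_\alpha^7$.

In all cases we set $A=(1-q^{-3})^7$, $B=(1-q^{-2})^7$, $C=(1-q^{-1})^7$, and normalize:
\begin{gather*}
P_1=p_1,\qquad P_2=p_2,\qquad P_{12}=\frac{p_{12}}{A},\\
P_{112}=\frac{p_{112}}{AB},\qquad P_{1112}=\frac{p_{1112}}{ABC},\qquad P_\beta=\frac{p_\beta}{A^2BC}.
\end{gather*}

\begin{theorem}\label{thm:G2}
Let $\qb=\qb_d$, $\lambda\in\Lambda$ and $\mu\in\mR$, and put $G_\alpha=\mu_\alpha g_\alpha^7$. The quotient of $T(V)\#H$ by the relations
\begin{equation}\label{eqn:G2-serre}
a_{11112}=\lambda_1(1-g_1^4g_2),\qquad a_{221}=\lambda_2(1-g_1g_2^2),
\end{equation}
\begin{equation}\label{eqn:G2-powers}
\begin{aligned}
P_1&=\mu_1-G_1,\\
P_2&=\mu_2-G_2,\\
P_{12}&=\mu_{12}-G_{12}-P_1G_2,\\
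P_{112}&=\mu_{112}-G_{112}-2P_1G_{12}-P_1^2G_2,\\
P_{1112}&=\mu_{1112}-G_{1112}-3P_1G_{112}-3P_1^2G_{12}-P_1^3G_2,\\
P_\beta&=\mu_\beta-G_\beta+P_{1112}G_2-3P_{112}(G_{12}+P_1G_2)\\
&\qquad-3P_1G_{12}^2-3P_1^2G_2G_{12}-P_1^3G_2^2
\end{aligned}
\end{equation}
is a lifting of $V$. Every lifting of $V$ is isomorphic to one of these.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:cartan}, the liftings are the algebras $\u(M_\lambda,\mu')$, with $\lambda\in\Lambda$ and $\mu'\in\mR$. We claim that $p_\alpha-u_\alpha(\mu')\in I(M_\lambda,\mu')$. If $\lambda_1\lambda_2=0$, this holds by definition.

Let $\lambda_1\lambda_2\ne0$, and let $\mathbf 1\in\k^{49}$ be the vector with all coordinates equal to $1$. Then $R_k\mathbf 1=L_k\mathbf 1=c_k\mathbf 1$. Since $K^7=1$, formula \eqref{eqn:shift} gives, for $n$ divisible by $7$,
\[
X_{k_1}\cdots X_{k_n}\mathbf 1=a_{k_1}(1)\,a_{k_2}(q)\cdots a_{k_n}(q^{n-1})\,\mathbf 1 .
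\]
By construction, $a_\alpha(w)$ is the image of $x_\alpha$ under the linear map that replaces the letter $x_k$ in position $s$ of a word by $a_k(q^{s-1}w)$. Hence $X_\alpha^7\mathbf 1=p_\alpha\mathbf 1$, with $p_\alpha$ as in \eqref{eqn:norm}. So $p_\alpha-u_\alpha(\mu')$ is a sum of entries of $X_\alpha^7-u_\alpha(\mu')1$, and the claim follows.

The leading term of $p_\alpha$ is $z_\alpha$. By Lemma \ref{lem:basic}(a), $\u(M_\lambda,\mu')$ is therefore presented by \eqref{eqn:G2-serre} and the six relations $p_\alpha=u_\alpha(\mu')$.

It remains to spell out \eqref{eqn:u2}. Let $Z_\alpha$ and $\mu_\alpha$ be obtained from $z_\alpha$ and $\mu'_\alpha$ by the rescaling that takes $p_\alpha$ to $P_\alpha$. The coproduct of $Z$ is given by \cite[Proposition 4.3]{GJ}; here $q_{21}^7=1$. In terms of $\delta(z)=\underline\Delta(z)-z\ot1-1\ot z$, it reads $\delta(Z_1)=\delta(Z_2)=0$ and
\begin{align*}
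\delta(Z_{12})&=Z_1\ot Z_2,\\
\delta(Z_{112})&=2Z_1\ot Z_{12}+Z_1^2\ot Z_2,\\
\delta(Z_{1112})&=3Z_1\ot Z_{112}+3Z_1^2\ot Z_{12}+Z_1^3\ot Z_2,\\
\delta(Z_\beta)&=-Z_{1112}\ot Z_2+3Z_{112}\ot Z_{12}+3Z_{112}Z_1\ot Z_2\\
&\qquad+3Z_1\ot Z_{12}^2+3Z_1^2\ot Z_2Z_{12}+Z_1^3\ot Z_2^2 .
\end{align*}
Thus \eqref{eqn:u2} says that the elements $\omega_{\mu'}(Z_\alpha)$ solve the system \eqref{eqn:G2-powers} in the unknowns $P_\alpha$. This system is triangular, so it is equivalent to the relations $P_\alpha=\omega_{\mu'}(Z_\alpha)$, that is, to $p_\alpha=u_\alpha(\mu')$.
\end{proof}

\end{document}
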